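\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\leqexc}{\leq_{\operatorname{exc}}}

\begin{document}
\title[Algebraic hyperbolicity of Nevanlinna pairs]{A short proof that Nevanlinna pairs are algebraically hyperbolic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of He and Ru that a Nevanlinna pair $(X,D)$ is algebraically hyperbolic. We puncture the curve at the zeros of a differential and raise the exhaustion function to a small power, so that no error term has to be estimated. We also deduce from the isoperimetric inequality that $(X,D)$ is a Nevanlinna pair when $X\setminus D$ is hyperbolically imbedded in $X$.
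\end{abstract}
\thanks{2010\ {\it Mathematics Subject Classification.} 32H30, 32Q45.}

\maketitle

\section{Introduction}

In a Kobayashi hyperbolic projective manifold, the degree of a curve is bounded linearly in terms of its genus. Demailly \cite{Dem}, who proved this, called the property algebraic hyperbolicity. Chen \cite{chen} extended the notion to pairs $(X,D)$, and Pacienza and Rousseau \cite{PR} verified it when $X\setminus D$ is hyperbolically imbedded in $X$. Building on the work of P\u{a}un and Sibony \cite{PS}, He and Ru \cite{HR} placed a Second Main Theorem between these two conditions:
$$\text{hyperbolically imbedded}\ \Rightarrow\ \text{Nevanlinna pair}\ \Rightarrow\ \text{algebraically hyperbolic}.$$
The second implication is the main theorem of \cite{HR}, and our purpose is to simplify its proof. We give a shorter proof of the first implication as well.

We use the notation of \cite{HR}. Throughout, $X$ is a projective variety and $D$ is an effective Cartier divisor on it. A {\it parabolic Riemann surface} is an open Riemann surface $Y$ with a proper continuous function $\sigma:Y\to[0,\infty)$, its {\it exhaustion}, such that $\log\sigma$ is harmonic away from finitely many points $P_i$, and $\log\sigma-k_i\log|z|$ is harmonic in a coordinate $z$ centered at $P_i$, for some constant $k_i$. Put
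$$B(r)=\{\sigma<r\},\qquad S(r)=\{\sigma=r\},\qquad d\mu_r=d^c\log\sigma|_{S(r)},$$
where $d^c=\frac{\sqrt{-1}}{4\pi}(\bar\partial-\partial)$. By Stokes' theorem, the mass of $\mu_r$ is a constant $\varsigma$ for large $r$. The surface $Y$ is also equipped with a holomorphic vector field $\xi$ without zeros. Writing $\chi$ for the Euler characteristic and $\log^-x=\max\{0,-\log x\}$, set
$$\mathfrak X_\sigma(r)=\int_1^r\chi(B(t))\frac{dt}{t},\qquad
\mathfrak E_\sigma(r)=\int_{S(r)}\log^-|d\sigma(\xi)|^2\,d\mu_r.$$
For a holomorphic map $f:Y\to X$ with $f(Y)\not\subset D$, let $\bar n(t)$ be the number of points of $f^{-1}(D)$ in $B(t)$. For a positive $(1,1)$-form $\eta$ on $X$, set
$$T_{f,\eta}(r)=\int_1^r\Big(\int_{B(t)}f^*\eta\Big)\frac{dt}{t},\qquad
\overline N_f(r,D)=\int_1^r\bar n(t)\frac{dt}{t}.$$
The sign $\leqexc$ denotes an inequality valid for $r$ outside a set of finite Lebesgue measure.

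\begin{definition}[\cite{HR}, Definition 1.2]\label{nevp}
The pair $(X,D)$ is a {\it Nevanlinna pair} if some positive $(1,1)$-form $\eta$ on $X$ satisfies
\begin{equation}\label{NP}
T_{f,\eta}(r)\leqexc\overline N_f(r,D)-\mathfrak X_\sigma(r)+(\delta+2\varsigma)\log r+\mathfrak E_\sigma(r)+O(1)
\end{equation}
for all $(Y,\sigma,\xi)$ as above, all non-constant holomorphic $f:Y\to X$ with $f(Y)\not\subset D$, and all $\delta>0$. The bounded term and the exceptional set may depend on all these data.
\end{definition}

\noindent{\bf Remark}. The term $\mathfrak E_\sigma$ depends on $\xi$, so we list $\xi$ among the data. The freedom to choose it is implicit in \cite{HR}: the estimate $\mathfrak E_\sigma=O(1)$ used there on $\mathbb C$ holds for $\partial/\partial z$ but not for $e^z\partial/\partial z$. As in \cite{BB}, we leave aside constant maps, for which (\ref{NP}) does not involve $(X,D)$.

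\medskip
The first implication is due to Brotbek and Brunebarbe (\cite{BB}, Theorem 6.2). The explicit coefficient of $\log r$ was supplied in \cite{HR}, Theorem 2.7.

\begin{theorem}[See Theorem \ref{imb}]\label{A}
Every pair $(X,D)$ with $X\setminus D$ hyperbolically imbedded in $X$ is a Nevanlinna pair.
\end{theorem}

Like these authors, we compare $f^*\eta$ with the Poincar\'e metric of $Y\setminus f^{-1}(D)$. We then use the isoperimetric inequality and the length-area method of Ahlfors \cite{Ahl}. This replaces the Ricci currents, the Green-Jensen formula and the Poincar\'e-Hopf computation, and it leaves no $\log r$ term.

The pair $(X,D)$ is {\it algebraically hyperbolic} if some positive $(1,1)$-form $\omega$ on $X$ satisfies
$$\int_Rf^*\omega\le\bar n_f(D)+\max\{0,2g-2\}$$
whenever $R$ is a compact Riemann surface of genus $g$ and $f:R\to X$ is holomorphic with $f(R)\not\subset D$. Here $\bar n_f(D)=\#f^{-1}(D)$. The main theorem (\cite{HR}, Theorems 1.4 and 5.1) reads as follows.

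\begin{theorem}[See Theorem \ref{alg}]\label{B}
Every Nevanlinna pair is algebraically hyperbolic.
\end{theorem}

From \cite{HR} we keep the idea of applying (\ref{NP}) to a punctured curve and dividing by $\log r$; the limits involved are also noted in the introduction of \cite{BB}. He and Ru remove one point. They bound $\varsigma$ by the genus, using the Riemann-Roch theorem to construct a function of degree at most $g+1$ and then the Poincar\'e-Lelong formula. The resulting bound is insufficient for rational and elliptic curves missing $D$, which they exclude by way of Brody hyperbolicity.

Our proof needs no degree bound, no computation of $\varsigma$ and no entire curves. It rests on two observations.
\begin{itemize}
\item Replacing $\sigma$ by $\sigma^\epsilon$ multiplies $\varsigma$ by $\epsilon$, but does not change the degree of the map or the topology of the surface. So the value of $\varsigma$ is irrelevant.
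\item If we remove the zeros of a holomorphic $1$-form and take $\xi$ dual to it, then $\mathfrak E_\sigma(r)$ vanishes for large $r$.
\end{itemize}
The second observation also repairs a step of the original argument, as explained in Section 3. The proof of Theorem \ref{B} is independent of Section 2.

\section{Hyperbolic imbedding and the Nevanlinna pair}

We recall two known facts. Poincar\'e metrics are normalized to have curvature $-1$, and $\alpha_\bigtriangleup$ is the Poincar\'e area form of the unit disk $\bigtriangleup$.

First, by the infinitesimal characterization of hyperbolic imbedding (\cite{Kob}, \S3.3), if $X\setminus D$ is hyperbolically imbedded in $X$, then there is a positive $(1,1)$-form $\eta$ on $X$ such that
\begin{equation}\label{schwarz}
8\pi\,h^*\eta\le\alpha_\bigtriangleup\quad\text{for every holomorphic }h:\bigtriangleup\to X\setminus D.
\end{equation}
The factor $8\pi$ is only a normalization of $\eta$.

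Second, let $G$ be a connected, relatively compact, smoothly bounded domain in a complete oriented surface of curvature $-1$. Its area $A$ and its perimeter $L$ satisfy the isoperimetric inequality
\begin{equation}\label{iso}
A^2+4\pi\chi(G)A\le L^2.
\end{equation}
This is the Bol-Fiala inequality for multiply connected domains; it is the case $K\equiv-1$ of \cite{Top}, Theorem 1.

\begin{theorem}\label{imb}
Suppose that $X\setminus D$ is hyperbolically imbedded in $X$, and let $\eta$ satisfy \eqref{schwarz}. If $Y$ is a parabolic Riemann surface and $f:Y\to X$ is a non-constant holomorphic map with $f(Y)\not\subset D$, then
$$T_{f,\eta}(r)\leqexc\overline N_f(r,D)-\mathfrak X_\sigma(r)+O(1).$$
Since $\varsigma$ and $\mathfrak E_\sigma$ are non-negative, it follows that $(X,D)$ is a Nevanlinna pair.
\end{theorem}

\begin{proof}
By (\ref{schwarz}), every entire curve in $X\setminus D$ is constant. Hence $Y^*=Y\setminus f^{-1}(D)$ is covered by the disk, and its Poincar\'e area form $\alpha$ satisfies $8\pi f^*\eta\le\alpha$. Put
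$$A(t)=\int_{B(t)}\alpha,\qquad T(r)=\int_1^rA(t)\frac{dt}{t},$$
and let $L(t)$ be the Poincar\'e length of $S(t)$. In a coordinate disk centered at a point of $f^{-1}(D)$, the Schwarz lemma bounds the metric by $|dz|/(|z|\log\frac1{|z|})$. So $A(t)$ is finite, and the length of the circle $|z|=\rho$ tends to $0$ with $\rho$.

By the minimum principle, each component of $B(t)$ contains one of the finitely many zeros of $\sigma$. So there is $t_0>1$ such that $B(t)$ is connected for $t\ge t_0$. Almost every such $t$ is a regular value of $\sigma$ with $S(t)\subset Y^*$. For these $t$, apply (\ref{iso}) to $B(t)$ with small disks around the points of $f^{-1}(D)$ removed, and let the disks shrink. This gives
$$A(t)\le4\pi\big(\bar n(t)-\chi(B(t))\big)+\frac{L(t)^2}{A(t)}.$$

Near $S(t)$, write the metric as $\lambda|dw|$, where $w=\log\sigma+\sqrt{-1}\,\varphi$ and $\varphi$ is a local harmonic conjugate of $\log\sigma$. Since $d\varphi=4\pi\,d\mu_t$ on $S(t)$, the Cauchy-Schwarz inequality gives
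$$L(t)^2=\Big(\int_{S(t)}\lambda\,d\varphi\Big)^2\le4\pi\varsigma\int_{S(t)}\lambda^2\,d\varphi=4\pi\varsigma\,tA'(t).$$
Combining the last two inequalities and integrating against $dt/t$ from $t_0$ to $r$, we get
\begin{equation}\label{T}
T(r)\le4\pi\big(\overline N_f(r,D)-\mathfrak X_\sigma(r)\big)+4\pi\varsigma\log A(r)+O(1).
\end{equation}

We claim that $4\pi\varsigma\log A(r)\leqexc\frac12T(r)+O(1)$. This is clear if $A$ is bounded. Otherwise $\log r=o(T(r))$, and we use Borel's argument. As $\int^\infty T'T^{-2}\,dr$ converges, we have $T'\leqexc T^2$, and so
$$\log A(r)=\log\big(rT'(r)\big)\leqexc\log r+2\log T(r)=o(T(r)).$$
The claim follows. Together with (\ref{T}), it yields
$$8\pi\,T_{f,\eta}(r)\le T(r)\leqexc8\pi\big(\overline N_f(r,D)-\mathfrak X_\sigma(r)\big)+O(1),$$
which is the required inequality.
\end{proof}

\section{From the Nevanlinna pair to algebraic hyperbolicity}

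We need only textbook facts about a compact Riemann surface $R$ of genus $g$ (see \cite{For}, Chapter 2). Each point of $R$ is the only pole of some meromorphic function. If $g\ge2$, there is a non-zero holomorphic $1$-form, and it has $2g-2$ zeros counted with multiplicity. If $g\le1$, then $R$ is $\mathbb P^1(\mathbb C)$ or a torus $\mathbb C/\Lambda$.

\begin{theorem}\label{alg}
Let $(X,D)$ be a Nevanlinna pair, with $\eta$ as in Definition \ref{nevp}. Let $R$ be a compact Riemann surface of genus $g$, and let $f:R\to X$ be holomorphic with $f(R)\not\subset D$. Then
$$\int_Rf^*\eta\le\bar n_f(D)+2\max\{0,2g-2\}.$$
Thus $(X,D)$ is algebraically hyperbolic, with $\omega=\eta/2$.
\end{theorem}

We may assume that $f$ is non-constant. The theorem follows from the next lemma by a choice of $\theta$.

\begin{lemma}\label{key}
Let $Z\subset R$ be a non-empty finite set. Suppose that $R$ carries a meromorphic $1$-form $\theta$ with at most simple poles, and with no zero or pole outside $Z$. Then
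$$\int_Rf^*\eta\le\bar n_f(D)+2g-2+\#Z.$$
\end{lemma}

\begin{proof}
Adding one function for each point of $Z$, we get a meromorphic function $\psi$ whose set of poles is $Z$. Fix $\epsilon>0$. On $Y=R\setminus Z$, take the exhaustion $\sigma$ and the vector field $\xi$ given by
$$\sigma=|\psi|^\epsilon,\qquad\theta(\xi)=1.$$
Since $d^c\log\sigma=\epsilon\,d^c\log|\psi|$, we have $2\varsigma=c\,\epsilon$ with $c$ independent of $\epsilon$. Moreover
$$d\sigma(\xi)=\frac{\epsilon\,\sigma}{2}\cdot\frac{d\psi/\psi}{\theta}.$$
At each point of $Z$, the form $d\psi/\psi$ has a simple pole and $\theta$ has at most a simple pole, so their quotient is bounded away from $0$ nearby. As $\sigma\to\infty$ at $Z$, we have $|d\sigma(\xi)|\ge1$ near $Z$. Hence $\mathfrak E_\sigma(r)=0$ for large $r$.

For large $t$, the set $B(t)$ is $R$ with one small closed disk removed around each point of $Z$. So, as $t\to\infty$,
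$$\int_{B(t)}f^*\eta\to\int_Rf^*\eta,\qquad\bar n(t)\le\bar n_f(D),\qquad-\chi(B(t))\to2g-2+\#Z.$$
After division by $\log r$, the terms $T_{f,\eta}(r)$, $\overline N_f(r,D)$ and $-\mathfrak X_\sigma(r)$ are the averages of these three quantities over $[1,r]$ with respect to $dt/t$. We therefore divide (\ref{NP}) by $\log r$, let $r\to\infty$ outside the exceptional set, and then let $\delta\to0$. The result is
\begin{equation}\label{eps}
\int_Rf^*\eta\le\bar n_f(D)+2g-2+\#Z+c\,\epsilon.
\end{equation}
Now let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alg}]
If $g\ge2$, apply the lemma to a non-zero holomorphic $1$-form $\theta$ and its zero set $Z$, for which $1\le\#Z\le2g-2$. If $g=0$, apply it to $\theta=dz/z$ and $Z=\{0,\infty\}$.

If $R=\mathbb C/\Lambda$, take $\theta=dz$ and $Z=\{0\}$, and apply the lemma to the map $z\mapsto f(mz)$, where $m$ is a positive integer. Multiplication by $m$ is a covering of degree $m^2$, so
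$$m^2\int_Rf^*\eta\le m^2\,\bar n_f(D)+1.$$
Divide by $m^2$ and let $m\to\infty$.
\end{proof}

\noindent{\bf Remark}. The definition in \cite{HR} does not require the $k_i$ to be integers. If one assumes (\ref{NP}) only for integral $k_i$, Theorem \ref{B} still follows, with $\omega=\eta/3$. Indeed, (\ref{eps}) remains valid for $\epsilon=1$. Here $c=\deg\psi$, because $\mu_r$ is the pull-back by $\psi$ of the measure $\frac1{4\pi}d\arg z$ on $|z|=r$.

For $g\ge2$, the canonical system has no base point (\cite{Har}, Lemma IV.5.1). So we may take $\psi=\theta_1/\theta$, where $\theta_1$ is a holomorphic $1$-form with no zero on $Z$. Then $c=2g-2$, and $\int_Rf^*\eta\le\bar n_f(D)+3(2g-2)$. For $g\le1$, the constant $2g-2+\#Z+c$ does not depend on $f$. It disappears as above when we compose $f$ with $z\mapsto z^m$ or $z\mapsto mz$, since a self-map of $R$ of degree $d$ multiplies $\int_Rf^*\eta$ by $d$ and $\bar n_f(D)$ by at most $d$.

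\medskip
\noindent{\bf Remark}. The proof of Theorem 5.1 in the arXiv version of \cite{HR} takes $Y=R\setminus\{Q\}$ and $\sigma=|\psi|$, and asserts that $\mathfrak E_\sigma(r)=0$ for large $r$. In general no choice of $\xi$ achieves this. The vanishing forces $|d\psi(\xi)|\ge2$ near $Q$, so $d\psi(\xi)$, and with it $\xi$, is meromorphic at $Q$. The $1$-form dual to $\xi$ then has divisor $(2g-2)Q$. A smooth plane quartic without hyperflexes, for instance, has no such point $Q$. This is why we allow several punctures.

\medskip
Theorems \ref{imb} and \ref{alg} together recover the result of Pacienza and Rousseau in the following form.

\begin{corollary}[\cite{PR}]
Every pair $(X,D)$ with $X\setminus D$ hyperbolically imbedded in $X$ is algebraically hyperbolic.
\end{corollary}

\end{document}
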